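\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[onehalfspacing]{setspace}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lt}{\underline{\theta}}

\begin{document}

\title{Whataboutism and Collective Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whataboutism excuses an offense by citing a precedent. Eliaz and Spiegler (2026) draw the precedent from the equilibrium distribution of play, obtain multiple equilibria, and select the most civil one by a stability criterion. We draw it from the actual history of play, subject to forgetting. The game then has a unique equilibrium, whose long-run behavior depends on the tail of the forgetting curve. If recall decays faster than the inverse square of an event's age, civility collapses in every context, whatever the preferences. If it decays no faster, the most civil equilibrium is restored as the volume of discourse grows. We derive the exact depth of memory that each context requires, and show that every equilibrium of the static model is selected by some memory. At intermediate depths, collapse is abrupt, and it can spread from a rare, sensitive context to all others.
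\end{abstract}

\section{Introduction}

A society without a referee enforces its rules of civility by recalling who has kept them. A politician whose opponents rebuke her for a slur can answer that one of them said something just as bad, and that their side let it pass. Whether this answer works depends on what her opponents have done. It also depends on what the public remembers.

Eliaz and Spiegler (2026), henceforth ES, model this tactic as a psychological game in the sense of Geanakoplos et al.\ (1989). Members of two camps decide whether to make, tolerate or condemn offensive statements, in contexts of varying sensitivity. Criticism from the other camp is harmless if its target can produce a precedent: an offense by that camp, in a context at least as sensitive, which drew no internal rebuke. Each equilibrium has a sensitivity threshold below which nobody shows restraint. In one equilibrium there is no restraint anywhere. A local stability criterion picks the lowest threshold. Thus, unless preferences are extreme, whataboutism weakens the norm but does not destroy it.

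ES intend precedents to come from the rival's past conduct, but they represent that past by a fixed probability distribution. This leaves two questions open. Would a society that argues from its real past reach the equilibrium they select? And how does the answer depend on the way the past is stored and retrieved, which is what social media have changed?

We answer these questions in a model where the ES game is played many times in every period. An agent who looks for a precedent retrieves an episode that took place $j$ periods ago with probability $w_j$. Nothing else changes in the agents' payoffs or rationality. The resulting game has a unique equilibrium, so we need no refinement. We only need to find out where its path leads.

Our main result is a selection theorem. Let $N$ measure the number of episodes per period, and say that memory has \textit{depth} $\beta$ if $Nw_j\approx\beta/j^2$ for large $j$. Each context $m$ has a critical depth $\beta_m$, which we give in closed form. When $N$ is large, the norm survives in context $m$ if $\beta$ exceeds the critical depth of that context and of every more sensitive one. It collapses if $\beta$ falls short of any of them. Where the norm survives, behavior is as in ES. This has three consequences.

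First, the ES selection is reversed for a broad class of memories. Under bounded recall, exponential forgetting, or any forgetting curve with a finite mean, the norm collapses everywhere. This holds for every $N$ and all preference parameters. The outcome that ES discard as unstable is then the only long-run outcome. For power laws $w_j\propto j^{-a}$, their selection is restored if and only if $a\leq2$.

Second, memory accounts for the entire multiplicity in ES. When contexts are equally frequent, as ES assume, each of their equilibria is selected by an interval of depths.

Third, the comparative statics change. In ES, polarization erodes restraint continuously, and each context can be analyzed separately. At intermediate depths, restraint instead drops to zero from a positive level, and a single rare context can bring down all the less sensitive ones.

The mechanism is as follows. A camp's criticism has force only while its own good conduct is remembered. Sooner or later, chance produces a streak of episodes in which neither camp behaves well. During the streak, only memories that predate it can give criticism any force. The tail of $w$ therefore determines how long streaks last, and the norm survives when their expected length is finite. We also show that searching the record has a very different effect from remembering it. If agents may draw two episodes instead of one, civility collapses under every forgetting curve.

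Our long-run criterion follows Kandori et al.\ (1993) and Young (1993). Young's agents sample from a bounded record, and those of Aurell and Karreskog (2020) use geometrically declining weights. Both kinds of memory have depth zero in our terms. Heavy-tailed dependence on the past appears in the seed-bank models of population genetics (Blath et al.\ (2013)).

The closest mathematical antecedent is one-dimensional long-range percolation. The borderline role of inverse-square interactions there, the jump in the density, and the sharp constant are due to Newman and Schulman (1986), Aizenman and Newman (1986), and Imbrie and Newman (1988). Marchetti et al.\ (2010) treat the oriented case, and Duminil-Copin et al.\ (2020) give short renormalization proofs. Our Lemma \ref{lem collapse} is an analogue of the Aizenman--Newman inequality, and our Lemma \ref{lem survival} borrows the idea of repairing gaps scale by scale. Their theorems do not cover our process, in which agents optimize over the context they cite and good conduct is never close to certain. We give direct proofs, based on a change of measure and on ladder times.

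\section{A Model}

We begin with the ES game, which we call an \textit{episode}. There are two camps, $i=1,2$, and $-i$ is the rival of $i$. A \textit{state} $s=(i,m)$ specifies the camp that has an opportunity to offend and the \textit{sensitivity level} $m\in\{1,\dots,n\}$. The parameters satisfy $1<g_n<\cdots<g_1<2$ and $0<\ell_1<\cdots<\ell_n<1$. (In the notation of ES, $\ell_m=\lambda b_m$.)

An episode in state $(i,m)$ opens with a member of camp $i$ choosing between offensive speech ($a=1$) and restraint ($a=0$). At each later stage a new agent arrives, from either camp with equal probability. He supports his predecessor ($a=1$) or condemns him ($a=0$). The first $a=0$ ends the episode. A member of camp $-i$ condemns with exogenous probability $\ell_m$. A member of camp $i$ has a private valuation $v$, drawn independently from $U[0,g_m]$. He earns $0$ from $a=0$. He earns $v$ from $a=1$, less a cost of $1$ if the next agent condemns him. The cost is waived if the critic belongs to camp $-i$ and the agent rebuts him.

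An episode is a \textit{precedent} if it opened with $a=1$ and was ended by the offended camp. Otherwise it is \textit{clean}: the opener showed restraint, or his own camp spoke up. To rebut a critic in state $(i,m)$, an agent chooses a level $m'\geq m$ and draws one episode of state $(-i,m')$. He succeeds if it is a precedent.\bigskip

\noindent\textit{Time and memory}

\noindent In each period $t=1,2,\dots$, there are $N_m=\lceil\nu_mN\rceil$ episodes in each state of level $m$. The integer $N$ is the \textit{volume} of discourse, and $\nu_m>0$ is the frequency of level $m$. ES correspond to $\nu_1=\cdots=\nu_n$. Every agent moves once.

Let $Z_t(s)$ be the fraction of period-$t$ episodes in state $s$ that are clean. The \textit{initial record} is an arbitrary array of values $Z_t(s)\in[0,1]$ for $t\leq0$. It is \textit{spotless} if all of them equal $1$.

A \textit{forgetting curve} is a probability distribution $w=(w_1,w_2,\dots)$. A draw from state $s$ goes back $j$ periods with probability $w_j$, and then picks uniformly among that period's episodes in $s$. In period $t$, the draw is clean with probability
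\[
Y_t(s)=\sum_{j\geq1}w_jZ_{t-j}(s).
\]
Agents know these probabilities and choose the most promising level. A rebuttal in state $(i,m)$ therefore fails with probability
\[
\mu_t(i,m)=\min_{m'\geq m}Y_t(-i,m').
\]

Finally, with probability $\varepsilon\in[0,1)$, the opener of an episode is a principled type who always plays $a=0$. We are interested in small $\varepsilon$. This noise lets society escape from any record, so that our conclusions do not rest on an absorbing state.\bigskip

\noindent\textit{Equilibrium}

\noindent Payoffs depend on the record and not on beliefs about other states, so ordinary subgame perfection applies. Denote
\[
G_m=2g_m-1,\qquad c_m=\frac{\ell_m}{G_m},\qquad f_m(y)=\frac{(1+\ell_m)y}{G_m+y}.
\]

\begin{proposition}\label{prop eq}
There is a unique equilibrium, up to the choices of indifferent agents. In period $t$ and state $s=(i,m)$, an ordinary member of camp $i$ plays $a=0$ with probability $x_t(s)=c_m\mu_t(s)$. Given the record, the episodes of period $t$ are independent, and each one in state $s$ is clean with probability $\varepsilon+(1-\varepsilon)f_m(\mu_t(s))$.
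\end{proposition}

\noindent\textbf{Proof.} The calculation is that of ES, with $\mu=\mu_t(s)$ now predetermined. We omit the subscript $m$. At any history $h$ of the episode, the mover plays $a=1$ when $v$ exceeds his expected cost $v(h)\in[0,1]$. If $h'$ is the history that an own-camp successor would face, then $v(h)=\frac12\ell\mu+v(h')/2g$. This system is a contraction in the sup norm. Its only solution is the constant $gc\mu$, which gives $x=c\mu$. An episode with an ordinary opener is a precedent with probability $(1-x)\ell/(\ell+x)$. One minus this number is $f(\mu)$. $\blacksquare$

\section{A Benchmark}

Suppose that $\varepsilon=0$ and that the record is replaced by the equilibrium distribution of play. This is the ES model. Denote
\[
\theta_m=1+\ell_m-G_m,\qquad R_m=f_m'(0)=\frac{1+\ell_m}{G_m}.
\]
Both increase in $m$. We have $\theta_m<1$, and $R_m>1$ if and only if $\theta_m>0$. The function $f_m$ is increasing and concave, with $f_m(0)=0$ and $f_m(1)<1$. For $y>0$, the ratio $f_m(y)/y$ is decreasing, and it exceeds one exactly when $y<\theta_m$.

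Let $M$ be the lowest level with $\theta_m>0$, and set $M=n+1$ if there is none. ES (Propositions 2 and 3) show that their Psychological Subgame Perfect Equilibria (PSPE) are the profiles $x^k$, $k\in\{M,\dots,n+1\}$, in which the probability of $a=0$ at level $m$ is
\[
x^k_m=\begin{cases}0&\text{if }m<k,\\ c_m\theta_m&\text{if }m\geq k,\end{cases}
\]
and that only $x^M$ is dynamically stable. At a level $m\geq k$, a fraction $\theta_m$ of episodes are clean. The profile $x^{n+1}$ is total breakdown.

If rebuttals were impossible, we would have $\mu\equiv1$ and $x_t(i,m)=c_m$ after every history. Memory thus matters only through whataboutism.

\section{Analysis: Memory}

We let the volume grow, and allow the forgetting curve $w^N$ to vary with it. We assume that $w^N$ converges pointwise to a probability distribution $w$ with $w_1,w_2>0$. The last condition rules out periodic cases.

\begin{definition}
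The sequence $(w^N)$ has depth $\beta\in[0,\infty]$ if
\[
\limsup_{N\to\infty}\ \limsup_{j\to\infty}Nj^2w^N_j\ \leq\ \beta\ \leq\ \liminf_{N\to\infty}\ \inf_{j\geq N}Nj^2w^N_j .
\]
\end{definition}

At a finite depth $\beta$, about $\beta/t$ out of $N$ draws reach back more than $t$ periods, when $t$ is large. A fixed curve has depth $0$ if $j^2w_j\to0$, and depth $\infty$ if $\liminf j^2w_j>0$. For an intermediate case, suppose that agents usually rely on a news cycle with exponential forgetting. With probability $\beta/N$ they turn instead to an archive, which returns age $j$ with probability $1/j(j+1)$. This memory has depth $\beta$.

\begin{definition}
The sequence $(w^N)$ selects the PSPE $x^k$ if, for every state $(i,m)$ and every initial record,
\[
\lim_{N\to\infty}\ \limsup_{\varepsilon\downarrow0}\ \limsup_{t\to\infty}\ \E\left|x_t(i,m)-x^k_m\right|=0,
\]
and the same holds with $\varepsilon$ fixed at zero when the initial record is spotless.
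\end{definition}

For $m\geq M$, let $\gamma_m$ be the positive root of
\[
\gamma=R_m(1-e^{-\gamma}),
\]
and let $q_m=\gamma_m/R_m=1-e^{-\gamma_m}$. This is the survival probability of a branching process in which each individual has a Poisson number of children with mean $R_m$.\bigskip

\noindent\textit{A two-state example}

\noindent The following heuristic explains the result. Let $n=1$ and $\nu_1=1$. Suppose that the norm has long prevailed, so that a fraction $\theta$ of the record is clean, and that a streak without clean episodes then begins. After $t$ periods of the streak, a rebuttal fails only if the draw reaches back before the streak and finds a clean episode. This has probability about $\beta\theta/Nt$. The $2N$ episodes of that period therefore include about $2R\beta\theta/t$ clean ones.

A clean episode strengthens its camp's criticism, and so induces about $R$ clean episodes in the rival camp. These induce more in turn. With probability $q$ the chain takes off and revives the norm. The streak thus ends at rate $\kappa/t$, where $\kappa=2\beta\gamma\theta$. It outlasts $t$ periods with probability of order $t^{-\kappa}$. Its expected length is finite if $\kappa>1$ and infinite if $\kappa<1$.

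For instance, let $\ell=0.9$ and $g=1.1$. Then $\theta=0.7$ and $\gamma\approx1.00$. In the stable PSPE, $52.5$ percent of agents show restraint. This is also the long-run outcome if $\beta$ exceeds approximately $0.71$. Below that depth, nobody shows restraint.

\subsection{The Main Result}

Define the \textit{critical depth} of level $m\geq M$ by
\[
\beta_m=\frac{1}{2\nu_m\gamma_m\theta_m}.
\]
Let $k(\beta)$ be the lowest $k\in\{M,\dots,n+1\}$ such that $\beta>\beta_m$ for all $m\in\{k,\dots,n\}$.

\begin{proposition}\label{prop main}
Suppose that $(w^N)$ has depth $\beta\notin\{\beta_M,\dots,\beta_n\}$. Then it selects the PSPE $x^{k(\beta)}$.
\end{proposition}

The proof uses two lemmas, one for each side of the threshold. Both rely on the following construction. Attach an independent $U[0,1]$ variable to every episode in every period $t\in\mathbb{Z}$. Declare the episode clean if its variable is at most $\varepsilon+(1-\varepsilon)f_m(\mu_t(s))$. Let $\F_t$ be generated by the variables up to period $t$. The process is then \textit{monotone}: raising $\varepsilon$ or the initial record weakly raises every $Z_t(s)$. Also, levels $m,\dots,n$ evolve without reference to lower levels.

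By monotonicity, $\E Z_t(i,m)$ is weakly decreasing in $t$ when the initial record is spotless. Let $\bar z_m$ be its limit when $\varepsilon=0$. By symmetry, this does not depend on $i$. For a forgetting curve $w$, define
\[
W(u)=\sum_{j>u}w_j,\qquad A(T)=\sum_{u=0}^{T-1}W(u),\qquad d(w)=\liminf_{T\to\infty}\frac{A(T)}{\log T}.
\]
Thus $A(T)$ is the mean age of a retrieved episode, with ages capped at $T$. Note that $d(w)\leq\limsup_j j^2w_j$.

The first lemma holds at every volume and for every forgetting curve.

\begin{lemma}\label{lem collapse}
Fix $N$ and $w$.

\noindent(i) For every initial record, $\limsup_{\varepsilon\downarrow0}\limsup_{t}\E Z_t(i,m)\leq\bar z_m$.

\noindent(ii) If $\bar z_m>0$, then $\bar z_{m'}>0$ for all $m'>m$, and
\[
\bar z_m\leq\theta_m,\qquad 2N_m\gamma_m\bar z_m\,d(w)\geq1 .
\]
\end{lemma}

\noindent\textbf{Proof.} For (i), fix $T$. By monotonicity, $\limsup_t\E Z_t$ from any record is at most $\E Z_T$ from the spotless record. The latter is continuous in $\varepsilon$. Let $\varepsilon\downarrow0$ and then $T\to\infty$. For (ii), set $\varepsilon=0$. We proceed in four steps.\medskip

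\noindent\textbf{Step 1.} \textit{A stationary version.}

\noindent Start the process from a spotless record at date $-T$, and let $T\to\infty$. Each $Z_t(s)$ decreases to a limit. The limit obeys the same recursion, because $f_m$ is continuous and the indicator of $\{U\leq p\}$ is right-continuous in $p$. We work with this limit process for the rest of the proof. It is a shift-equivariant function of i.i.d.\ variables, so it is stationary and mixing. Its mean at level $m$ is $\bar z_m$.

For $m'\geq m$ we have $\mu_t(i,m)\leq Y_t(-i,m')$, so Jensen's inequality gives $\bar z_m\leq f_m(\bar z_{m'})$. If $\bar z_m>0$, it follows that $\bar z_{m'}>0$. Taking $m'=m$ gives $\bar z_m\leq\theta_m$. From now on, fix a level with $\bar z_m>0$ and omit the subscript from $f,\ell,G,R,\gamma,q,\bar z$. $\square$\medskip

\noindent\textbf{Step 2.} \textit{There is $r<1$ such that for all $y\in[0,1]$,}
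\begin{equation}\label{tilt}
1-qf(y)\geq e^{-\gamma y},\qquad \frac{(1-q)f(y)}{1-qf(y)}\leq ry .
\end{equation}

\noindent Let $\alpha=q(1+\ell)-1\in(-1,1)$. Then $\gamma=(1+\alpha)/G$ and $1-qf(y)=(G-\alpha y)/(G+y)$. The function $\psi(y)=\log(1-qf(y))+\gamma y$ satisfies $\psi(0)=0$ and $\psi(1)\geq\log(1-q)+\gamma=0$. Its derivative is
\[
\psi'(y)=\frac{(1+\alpha)\,y\,[G(1-\alpha)-\alpha y]}{G(G+y)(G-\alpha y)} .
\]
The bracket is affine in $y$ and positive at zero. Hence $\psi$ first rises and then possibly falls, so $\psi\geq0$ on $[0,1]$.

The left side of the second inequality, divided by $y$, is $(1-q)(1+\ell)/(G-\alpha y)$. This is monotone in $y$. At $y=0$ it equals $(1-q)R=\gamma/(e^\gamma-1)<1$. At $y=1$ it is below one because $f(1)<1$. $\square$\medskip

Let $V_t=N_m(Z_t(1,m)+Z_t(2,m))$ be the number of clean level-$m$ episodes in period $t$, and let $\bar V_t=\sum_jw_jV_{t-j}$. Define the $\F_0$-measurable variable
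\[
I_T=\sum_{u\geq0}\bigl(W(u)-W(u+T)\bigr)V_{-u}.
\]
This is the part of $\bar V_1+\cdots+\bar V_T$ that comes from periods $t\leq0$. Therefore
\begin{equation}\label{balance}
\sum_{t=1}^T\bar V_t\leq I_T+\sum_{t=1}^TV_t .
\end{equation}

\noindent\textbf{Step 3.} \textit{Long streaks are not too unlikely. With $r'=2r/(1-r)$,}
\begin{equation}\label{streak}
\Pr\Bigl(\sum_{t=1}^TV_t\leq r'I_T\Bigm|\F_0\Bigr)\geq\tfrac12e^{-\gamma I_T}.
\end{equation}

\noindent Define a probability measure $Q$ on $\F_T$ by the density
\[
\Lambda=\prod_{t=1}^T\frac{e^{-\gamma V_t}}{\E[e^{-\gamma V_t}\mid\F_{t-1}]} .
\]
Write $p_t(i)=f(\mu_t(i,m))\leq f(Y_t(-i,m))$. The denominator for period $t$ is $\prod_i(1-qp_t(i))^{N_m}$, which is at least $e^{-\gamma\bar V_t}$ by (\ref{tilt}). Hence $\Lambda\leq e^{\gamma I_T}$ by (\ref{balance}).

Under $Q$, given $\F_{t-1}$, an episode in state $(i,m)$ is clean with probability $(1-q)p_t(i)/(1-qp_t(i))$. By (\ref{tilt}), $\E_Q[V_t\mid\F_{t-1}]\leq r\bar V_t$. Summing over $t$ and using (\ref{balance}), we get $\E_Q[\sum_{t=1}^TV_t\mid\F_0]\leq rI_T/(1-r)$. By Markov's inequality, the event in (\ref{streak}) has conditional $Q$-probability at least $\frac12$. The bound on $\Lambda$ now gives (\ref{streak}). $\square$\medskip

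\noindent\textbf{Step 4.} \textit{A stationary process has no room for so many streaks.}

\noindent Suppose that $2N_m\gamma\bar z\,d(w)<\rho<1$. We claim that $\Pr(\gamma I_T\leq\rho\log T)\to1$ along some sequence $T\to\infty$. The coefficients in $I_T$ lie in $[0,1]$ and sum to $A(T)$. If $A$ is bounded, so is $I_T$, and the claim follows. Otherwise, $I_T/A(T)$ is an average of the $V_{-u}$ whose largest weight tends to zero. Mixing gives $\mathrm{Cov}(V_0,V_u)\to0$, so this average converges to $2N_m\bar z$ in $L^2$. The claim follows along a sequence on which $A(T)/\log T\to d(w)$.

Let $E_u$ be the event that $V_u\geq1$ and $V_{u+1}+\cdots+V_{u+T}\leq(r'/\gamma)\log T$. By (\ref{streak}), for large $T$ in our sequence,
\[
\Pr(E_0)\geq\tfrac14\Pr(V_0\geq1)\,T^{-\rho}.
\]
However, at most $1+(r'/\gamma)\log T$ of the events $E_1,\dots,E_T$ can occur together, since each one after the first adds at least $1$ to the sum that the first one bounds. By stationarity,
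\[
\Pr(E_0)\leq\frac{1+(r'/\gamma)\log T}{T}.
\]
As $\rho<1$ and $\Pr(V_0\geq1)>0$, the two bounds are incompatible for large $T$. $\blacksquare$\bigskip

The second lemma shows that the constant in the first is exact.

\begin{lemma}\label{lem survival}
Let $M\leq k\leq n$, and suppose that $(w^N)$ has depth $\beta>\max_{m\geq k}\beta_m$. For all $\eta,\delta>0$ and all large $N$,
\[
\liminf_{t\to\infty}\Pr\bigl(Z_t(i,m)\geq(1-\eta)\theta_m\text{ for both $i$ and all }m\geq k\bigr)\geq1-\delta,
\]
whenever $\varepsilon>0$ or the initial record is spotless. How large $N$ must be does not depend on $\varepsilon$ or on the record.
\end{lemma}

\noindent\textbf{Proof.} We first fix some constants. It suffices to treat small $\eta$ and $\delta$. Replacing $\beta$ by a slightly smaller finite number (any large one, if $\beta=\infty$), we may assume that $w^N_j\geq\beta/Nj^2$ for all $j\geq N$ when $N$ is large. Choose $1<\kappa_0<\kappa_1<\kappa_2$ and $\eta$ such that
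\begin{equation}\label{slack}
(1-\eta)^4\beta>\kappa_2\beta_m\qquad\text{for all }m\geq k .
\end{equation}
Let $\lt_m=(1-\eta)\theta_m$, which increases in $m$.

Next, choose $K\geq2$ and nonnegative weights $\tilde w_1,\dots,\tilde w_K$, with $\tilde w_1,\tilde w_2,\tilde w_K>0$, such that $w^N_j\geq\tilde w_j$ for large $N$. Their sum $\omega$ can be made as close to one as we like. We make it so close that for all $m\geq k$, $f_m(\omega\lt_m)>\lt_m$, and a Poisson branching process with mean $\omega R_m$ survives with probability above $(1-\eta)q_m$.

Finally, let $B=1+4\kappa_1/(\kappa_2-\kappa_1)$. Choose a large integer $D$, set $C=\lceil2D/\eta\rceil$, and then take $\delta$ small, so that
\begin{equation}\label{constants}
B^nD^{-\kappa_1}\leq\tfrac12C^{-\kappa_0},\qquad \frac{2\delta}{\eta}\leq\tfrac12C^{-\kappa_0},\qquad \delta\kappa_2(1+\log D)\leq D^{-\kappa_2}.
\end{equation}
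Below, ``large $N$'' depends only on these constants and on the primitives.

Call period $t$ \textit{$m$-good} if $Z_u(i,m')\geq\lt_{m'}$ for both camps, all $m'\geq m$, and all $u\in(t-K,t]$. Every period is $(n+1)$-good. The \textit{fresh start at level $m$} is the process with $\varepsilon=0$ and the lowest initial record that makes period $0$ $m$-good. Let $e_m(t)$ be the probability that period $t$ is not $m$-good in this process. By monotonicity, in any version of the model, if $S$ is a stopping time at which the period is $m$-good, then
\begin{equation}\label{restart}
\Pr(S+t\text{ is not $m$-good}\mid\F_S)\leq e_m(t).
\end{equation}
We will show that for large $N$,
\begin{equation}\label{goal}
e_m(t)\leq\delta\qquad\text{for all }t\geq0\text{ and }m\geq k .
\end{equation}
The lemma follows from (\ref{restart}) and (\ref{goal}), because a $k$-good period occurs almost surely. If the initial record is spotless, period $0$ is one. If $\varepsilon>0$, there will eventually be $K$ consecutive periods in which all episodes are clean. For the rest of the proof, $\varepsilon=0$.\medskip

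\noindent\textbf{Step 1.} \textit{Good periods persist.}

\noindent Call period $t$ \textit{$m$-regular} if, in each state of each level $m'\geq m$, at least a fraction $\lt_{m'}$ of its uniform variables are at most $f_{m'}(\omega\lt_{m'})$. This event depends only on the variables of period $t$ at levels $m,\dots,n$. By Hoeffding's inequality, it fails with probability at most $p_N=2ne^{-cN}$, for some $c>0$. If $t-1$ is $m$-good, then $\mu_t(i,m')\geq\omega\lt_{m'}$ for all $m'\geq m$. If in addition $t$ is $m$-regular, then $t$ is $m$-good. $\square$\medskip

\noindent\textbf{Step 2.} \textit{One clean episode can revive a level.}

\noindent Fix $m\geq k$. Define an auxiliary process $\tilde Z$, which starts from a single clean level-$m$ episode and an otherwise zero record. In later periods, $\tilde Z_t(i)$ is the fraction of the uniform variables of state $(i,m)$ that are at most
\[
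f_m\Bigl(\min\Bigl\{\sum_{j\leq K}\tilde w_j\tilde Z_{t-j}(-i),\ \omega\lt_m\Bigr\}\Bigr).
\]
It uses level-$m$ variables only. If the starting episode is clean in the true process, then $Z_t(i,m)\geq\tilde Z_t(i)$ for as long as periods remain $(m+1)$-good. Say that $\tilde Z$ \textit{ignites} if, within $\sqrt N$ periods, it completes a run of $K$ periods with $\tilde Z\geq\lt_m$ in both camps. We claim that for large $N$ it ignites with probability at least $(1-\eta)q_m$.

Over any fixed horizon, the counts $N_m\tilde Z_t(i)$ converge in distribution to a branching process. In it, an individual has a Poisson number of children in the rival camp at lag $j$, with mean $R_m\tilde w_j$. This is a Galton--Watson process with $2K$ types (camp and age). Its mean matrix is primitive, because $\tilde w_1,\tilde w_2,\tilde w_K>0$. Each individual has a Poisson total number of children with mean $\omega R_m$, so the process survives with probability above $(1-\eta)q_m$.

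We use the theorem of Kesten and Stigum (1966): in a supercritical multitype Galton--Watson process with a primitive mean matrix and finite variances, the number of individuals of every type tends to infinity almost surely on survival. It follows that there is $\xi>0$ with the following property. For every $H$ there is a fixed date such that, for large $N$, with probability at least $(1-\eta)q_m+\xi$, both camps' counts are at least $H$ in the $K$ periods ending at that date.

Now write $f_m(\omega\lt_m)=(1+2\alpha)\lt_m$, where $\alpha>0$. Then $f_m(\omega z)\geq(1+2\alpha)z$ for all $z\leq\lt_m$. Suppose that $\tilde Z\geq z$ in both camps for $K$ consecutive periods, where $z\leq\lt_m$. Apply Chernoff's bound in each of the next $K$ periods. It shows that $\tilde Z\geq(1+\alpha)z$ throughout them, except with probability $2Ke^{-c'N_mz}$, where $c'>0$ depends only on $\alpha$. Starting from $z=H/N_m$, we reach $\lt_m$ in $O(\log N)$ such rounds. The total failure probability is at most $2K\sum_{j\geq0}\exp(-c'H(1+\alpha)^j)$, which is below $\xi$ for large $H$. $\square$\medskip

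We prove (\ref{goal}) by induction on $t$. It holds at $t=0$. Fix $t\geq1$, and assume it holds at all earlier dates for all levels from $k$ up. Fix $m\geq k$, and consider the fresh start at level $m$.

Call $\tau\geq0$ an \textit{anchor} if, for every $u\in\{0,\dots,\tau\}$, at least a fraction $1-\eta$ of the periods $u,\dots,\tau$ are $m$-good. Period $0$ is an anchor, and every anchor is $m$-good. If $\tau$ is an anchor, then the first $\tau'>\tau$ such that at least a fraction $1-\eta$ of $(\tau,\tau']$ is $m$-good is also an anchor.\medskip

\noindent\textbf{Step 3.} \textit{An anchor is remembered. If $\tau$ is an anchor, $N\leq u\leq\eta\tau$ and $m'\geq m$, then whatever happens after $\tau$,}
\begin{equation}\label{field}
\mu_{\tau+u}(i,m')\geq h_{m'}(u):=\frac{(1-\eta)^3\theta_{m'}\beta}{Nu}.
\end{equation}

\noindent Let $\chi_j$ indicate that $\tau-j$ is $m$-good. The weights $(u+j)^{-2}$ decrease in $j$. Summation by parts and the definition of an anchor give, for either camp,
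\[
Y_{\tau+u}(\cdot,m')\geq\frac{\lt_{m'}\beta}{N}\sum_{j=0}^{\tau}\frac{\chi_j}{(u+j)^2}\geq\frac{(1-\eta)\lt_{m'}\beta}{N}\Bigl(\frac1u-\frac1{u+\tau+1}\Bigr)\geq h_{m'}(u).
\]
Since $h_{m'}$ increases in $m'$, the minimum that defines $\mu$ obeys the same bound. $\square$\medskip

In the next two steps, fix $\tau$ and an integer $L\geq N^2$ with $CL\leq\min\{\eta\tau,t-\tau\}$, and work on the event that $\tau$ is an anchor. We follow the recovery of the levels from the top down. Let $T_{n+1}=L$. For $m'=n,\dots,m$, let $T_{m'}$ be the first $u\in[T_{m'+1},DL]$ such that $\tau+u$ is $m'$-good, or $DL$ if there is none. All uses of the induction hypothesis below involve horizons of at most $CL-L<t$.\medskip

\noindent\textbf{Step 4.} \textit{Each level recovers quickly. For $m\leq m'\leq n$ and $\rho\geq1$,}
\begin{equation}\label{one level}
\Pr\bigl(T_{m'}>\rho T_{m'+1}\mid\F_{\tau+T_{m'+1}}\bigr)\leq4\rho^{-\kappa_2}.
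\end{equation}

\noindent Write $u_0=T_{m'+1}$. We may assume that $\rho u_0<DL$, since otherwise the probability is zero. Then $\rho<D$, and $\tau+u_0$ is $(m'+1)$-good. Divide $(u_0,\rho u_0]$ into consecutive blocks $(u,u+N]$, discarding the remainder. Say that a block \textit{succeeds} if $\tau+u'$ is $m'$-good for some $u'$ in it.

Suppose that $\tau+u$ is $(m'+1)$-good. Then the block $(u,u+N]$ succeeds if three things happen:
\begin{itemize}
\item[(a)] In its first $N-\lceil\sqrt N\rceil$ periods, some level-$m'$ variable is at most $f_{m'}(h_{m'}(u+N))$. By (\ref{field}), the corresponding episode is clean.
\item[(b)] The auxiliary process started from the first such episode ignites.
\item[(c)] All periods of the block are $(m'+1)$-regular.
\end{itemize}
Event (a) involves $(2+o(1))\nu_{m'}N^2$ independent trials. Uniformly in $u\geq N^2$, its probability is
\[
(1+o(1))\,2\nu_{m'}R_{m'}(1-\eta)^3\theta_{m'}\beta\,\frac Nu ,
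\]
because this quantity is $O(1/N)$. Given (a), event (b) has probability at least $(1-\eta)q_{m'}$, by Step 2. Event (c) uses other levels' variables, so it is independent of both, and its probability is at least $1-Np_N$. By (\ref{slack}), for large $N$ the block succeeds with conditional probability at least $\pi_u=\kappa_2N/u$.

Let $\zeta_u$ indicate that $\tau+u$ is $(m'+1)$-good. Since $(1-\pi)e^{\pi}\leq1$, the indicator that no block has yet succeeded, multiplied by $\exp(\sum\pi_u\zeta_u)$ over the blocks so far, is a supermartingale. Comparison with an integral gives $|\sum_u\pi_u-\kappa_2\log\rho|\leq\kappa_2/N$. Hence the probability that all blocks fail and $\sum_u\pi_u(1-\zeta_u)\leq1$ is at most $e^{1+\kappa_2/N}\rho^{-\kappa_2}\leq3\rho^{-\kappa_2}$.

By (\ref{restart}) and the induction hypothesis, each $1-\zeta_u$ has conditional mean at most $\delta$. By Markov's inequality and (\ref{constants}), the probability that $\sum_u\pi_u(1-\zeta_u)>1$ is at most $\delta\kappa_2(1+\log D)\leq\rho^{-\kappa_2}$. Adding the two bounds gives (\ref{one level}). $\square$\medskip

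\noindent\textbf{Step 5.} \textit{A new anchor is likely at every scale:}
\begin{equation}\label{hazard}
\Pr\bigl(\text{no anchor in }(\tau,\tau+CL]\mid\F_{\tau+L}\bigr)\leq C^{-\kappa_0}.
\end{equation}

\noindent Integrating (\ref{one level}), the conditional mean of $(T_{m'}/T_{m'+1})^{\kappa_1}$ is at most $B$. Multiplying over levels, the conditional mean of $(T_m/L)^{\kappa_1}$ is at most $B^n$. So $T_m=DL$ with probability at most $B^nD^{-\kappa_1}$.

If $T_m<DL$, then $\tau+T_m$ is $m$-good. By (\ref{restart}) and the induction hypothesis, the expected number of periods in $(\tau+T_m,\tau+CL]$ that are not $m$-good is then at most $\delta CL$. This number exceeds $\eta CL/2$ with probability at most $2\delta/\eta$.

Outside these two events, at most $DL+\eta CL/2\leq\eta CL$ periods of $(\tau,\tau+CL]$ are not $m$-good, so the interval contains an anchor. Now use (\ref{constants}). $\square$\medskip

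\noindent\textbf{Step 6.} \textit{Completing the induction.}

\noindent If $t$ is not $m$-good, there is an anchor $\tau<t$ with no anchor in $(\tau,t]$. Given that $\tau$ is an anchor, Step 1 shows that $\tau+1$ fails to be one with probability at most $p_N$. For $\tau\geq1$, apply (\ref{hazard}) successively with $L=N^2,CN^2,C^2N^2,\dots$, for as long as $CL\leq\min\{\eta\tau,t-\tau\}$. This gives
\[
\Pr\bigl(\tau\text{ is an anchor and }(\tau,t]\text{ has none}\bigr)\leq p_N\left(\frac{CN^2}{\eta\min\{\tau,t-\tau\}}\right)^{\kappa_0}.
\]
Summing over $\tau$,
\[
e_m(t)\leq p_N\Bigl[1+2\bigl(CN^2/\eta\bigr)^{\kappa_0}\sum_{j\geq1}j^{-\kappa_0}\Bigr].
\]
The series converges because $\kappa_0>1$, and $p_N$ is exponentially small in $N$. The right side does not depend on $t$, and it is below $\delta$ for large $N$. This proves (\ref{goal}). $\blacksquare$\bigskip

\noindent\textbf{Proof of Proposition \ref{prop main}.} Let $k=k(\beta)$. All limits below are taken in the order of Definition 2.

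We first show that $\bar z_m=0$ for $m<k$ and large $N$. For $m<M$, this follows from Lemma \ref{lem collapse}(ii), since $\theta_m\leq0$. If $k>M$, then $\beta<\beta_{k-1}$. As $\limsup_NN\,d(w^N)\leq\beta$, we have $2N_{k-1}\gamma_{k-1}\theta_{k-1}d(w^N)<1$ for large $N$. Lemma \ref{lem collapse}(ii) then forces $\bar z_{k-1}=0$, and hence $\bar z_m=0$ for all $m<k$. By Lemma \ref{lem collapse}(i), $\E Z_t(i,m)\to0$ at these levels.

For $m\geq k$, write
\[
\E|Z_t(i,m)-\theta_m|=\E\bigl(Z_t(i,m)-\theta_m\bigr)+2\,\E\bigl(\theta_m-Z_t(i,m)\bigr)^+ .
\]
In the limit, the first term is at most zero by Lemma \ref{lem collapse}, and the second is at most $2(\eta+\delta)$ by Lemma \ref{lem survival}. Since $\eta$ and $\delta$ are arbitrary, $Z_t(i,m)\to\theta_m$ in mean.

Because $t\to\infty$ is the innermost limit, the averages $Y_t$ have the same limits as $Z_t$. As $\theta_m$ increases in $m$, it follows that $\mu_t(i,m)$ tends in mean to $0$ for $m<k$ and to $\theta_m$ for $m\geq k$. Finally, $x_t(i,m)=c_m\mu_t(i,m)$. $\blacksquare$\bigskip

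The stability test of ES asks whether a small positive fraction of clean episodes tends to grow. It does when $R_m>1$. But episodes come in whole numbers, and a society can go through a period with none that are clean. The test does not ask how often a new clean episode will appear after that. This is the question that depth answers.

\subsection{The Forgetting Curve and the Fate of Norms}

We first apply the analysis to a forgetting curve that does not vary with the volume.

\begin{proposition}\label{prop fixed}
(i) Suppose that $d(w)=0$, as is the case if $j^2w_j\to0$ or if $w$ has a finite mean. Then for all preference parameters, every $N$, every initial record and every state $s$,
\[
\lim_{\varepsilon\downarrow0}\ \limsup_{t\to\infty}\ \E\,x_t(s)=0 .
\]
(ii) Suppose that $\liminf_jj^2w_j>0$ and $w_1,w_2>0$. Then $w$ selects $x^M$.
\end{proposition}

\noindent\textbf{Proof.} In case (i), Lemma \ref{lem collapse}(ii) gives $\bar z_m=0$ for every $m$, and Lemma \ref{lem collapse}(i) gives the claim. In case (ii) the depth is infinite, and Proposition \ref{prop main} applies. $\blacksquare$\bigskip

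Thus, when $M\leq n$, the curve $w_j\propto j^{-a}$ selects the stable PSPE if $1<a\leq2$, and total breakdown if $a>2$. No amount of moderation in preferences makes up for a thin tail.

Part (i) does not rely on the functional form of $f_m$. Let $f_m$ be any continuous increasing function with $f_m(1)<1$ and $f_m(y)/y$ bounded. Then (\ref{tilt}) holds for all sufficiently large $\gamma$, with $q=1-e^{-\gamma}$. Steps 3 and 4 in the proof of Lemma \ref{lem collapse} use nothing else about its form, so they again give $\bar z_m=0$ when $d(w)=0$.

We next vary the depth. If levels are equally frequent, $\beta_m$ strictly decreases in $m$, because $\gamma_m$ and $\theta_m$ increase.

\begin{remark}
Let $\nu_1=\cdots=\nu_n$ and $M\leq n$. Then every PSPE is selected by an interval of depths: $x^{n+1}$ by $\beta<\beta_n$, $x^k$ by $\beta_k<\beta<\beta_{k-1}$ for $M<k\leq n$, and $x^M$ by $\beta>\beta_M$.
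\end{remark}

As memory becomes shallower, society loses its norms one level at a time, beginning with the least sensitive. This can happen while preferences stay the same. It can also happen with almost no change in the distribution of what is recalled. In the archive example, all these outcomes arise while the archive's share of draws, $\beta/N$, tends to zero.\bigskip

\noindent\textit{Polarization}

\noindent ES model polarization by scaling up $\ell_m$ and $g_m$ by a common factor. This lowers $\theta_m$ and $R_m$, and therefore raises $\beta_m$. A more polarized society needs a deeper memory. In ES, restraint at level $m$ declines continuously and vanishes when $\theta_m$ reaches zero. At a finite depth it vanishes earlier, and all at once.

\begin{remark}
Let $0<\beta<\infty$, and suppose that all levels above $m$ survive. When polarization pushes $\beta_m$ past $\beta$, the selected probability of restraint at level $m$ jumps from $c_m\theta_m=c_m/(2\nu_m\gamma_m\beta)>0$ to zero.
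\end{remark}

The gap is not an artifact of large $N$. By Lemma \ref{lem collapse}, at every volume, $\bar z_m$ is either zero or at least $1/(2N_m\gamma_md(w))$.\bigskip

\noindent\textit{Rare contexts}

\noindent The most sensitive contexts, such as national tragedies, are often the rarest. Their records are thin, and a precedent from them excuses conduct at every lower level.

\begin{remark}
Let $0<\beta<\infty$ and $\theta_n>0$. If $\nu_n<1/(2\beta\gamma_n\theta_n)$, total breakdown is selected, however frequent the other levels are.
\end{remark}

This gives a role to the rules of debate. Suppose that a rebuttal may only cite an episode of the same level. The rule has no effect on the stable PSPE, where agents cite the same level anyway. Here, it turns each level into a separate copy of the model with $n=1$. Level $m$ then survives whenever $\beta>\beta_m$, even if a higher level has collapsed.

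Rare contexts also govern how long the long run is. By Step 1 in the proof of Lemma \ref{lem survival}, an established norm lasts for a time that is exponential in $N$, as is usual for stochastic stability. But suppose that $\varepsilon=0$ and recall is limited to $K$ periods. Then $K$ consecutive periods without a clean episode at level $n$ end all restraint for good. The expected wait for this is at most $K(1-f_n(1))^{-2KN_n}$, whatever the number of episodes at other levels.\bigskip

\noindent\textit{Search}

\noindent Digital media preserve the past, which favors civility. They also make it searchable. To capture this, give the rebutting agent two independent draws from the state he targets, and let him succeed if either is a precedent. Let
\[
\bar\rho=\max_m\frac{1+\ell_m}{2\sqrt{G_m}},
\]
which is below one because $\ell_m<1<G_m$.

\begin{proposition}
With two draws, $\limsup_t\E Z_t(s)\leq\varepsilon/(1-\bar\rho)$ for every forgetting curve, volume, initial record and state. If $\varepsilon=0$ and recall is limited to $K$ periods, then $\E Z_t(s)\leq\bar\rho^{\,t/K}$.
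\end{proposition}

\noindent\textbf{Proof.} A rebuttal now fails with probability $\mu^2$, so Proposition \ref{prop eq} holds with $\mu^2$ in place of $\mu$. Since $G_m+\mu^2\geq2\sqrt{G_m}\,\mu$, we have $f_m(\mu^2)\leq\bar\rho\mu$. Hence $z_t=\max_s\E Z_t(s)$ satisfies $z_t\leq\varepsilon+\bar\rho\sum_jw_jz_{t-j}$. Taking upper limits gives the first claim, and induction on $t$ gives the second. $\blacksquare$\bigskip

With a second draw, no depth of memory saves the norm, and a large volume does not slow its decline.

\section{Conclusion}

When precedents come from the actual past, the survival of civility depends on how that past is forgotten. The static model describes the possible long-run outcomes, and the depth of memory determines which one occurs. The stable equilibrium of ES is the prediction for a society with a sufficiently deep memory. Under bounded or exponential recall, whataboutism eventually removes all restraint.

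Our characterization leaves two cases open. We have not determined the outcome when the depth is exactly critical. And for irregular curves, where $j^2w_j$ oscillates without a limit, the conditions for survival and for collapse need not meet. We have also taken the forgetting curve as given. Since each camp gains when its own good conduct is remembered and its rival's is forgotten, it would be natural to let the camps compete over it.

\begin{thebibliography}{99}

\bibitem{AN} Aizenman, M. and C. M. Newman (1986), ``Discontinuity of the Percolation Density in One Dimensional $1/|x-y|^2$ Percolation Models,'' \textit{Communications in Mathematical Physics} 107, 611--647.

\bibitem{AK} Aurell, A. and G. Karreskog (2020), ``Stochastic Stability of a Recency Weighted Sampling Dynamic,'' arXiv:2009.12910.

\bibitem{BGKS} Blath, J., A. Gonz\'alez Casanova, N. Kurt and D. Span\`o (2013), ``The Ancestral Process of Long-Range Seed Bank Models,'' \textit{Journal of Applied Probability} 50, 741--759.

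\bibitem{DGT} Duminil-Copin, H., C. Garban and V. Tassion (2020), ``Long-Range Models in 1D Revisited,'' arXiv:2011.04642.

\bibitem{ES} Eliaz, K. and R. Spiegler (2026), ``Whataboutism,'' arXiv:2603.08098.

\bibitem{GPS} Geanakoplos, J., D. Pearce and E. Stacchetti (1989), ``Psychological Games and Sequential Rationality,'' \textit{Games and Economic Behavior} 1, 60--79.

\bibitem{IN} Imbrie, J. Z. and C. M. Newman (1988), ``An Intermediate Phase with Slow Decay of Correlations in One Dimensional $1/|x-y|^2$ Percolation, Ising and Potts Models,'' \textit{Communications in Mathematical Physics} 118, 303--336.

\bibitem{KMR} Kandori, M., G. J. Mailath and R. Rob (1993), ``Learning, Mutation, and Long Run Equilibria in Games,'' \textit{Econometrica} 61, 29--56.

\bibitem{KS} Kesten, H. and B. P. Stigum (1966), ``A Limit Theorem for Multidimensional Galton--Watson Processes,'' \textit{Annals of Mathematical Statistics} 37, 1211--1223.

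\bibitem{MSV} Marchetti, D. H. U., V. Sidoravicius and M. E. Vares (2010), ``Oriented Percolation in One-Dimensional $1/|x-y|^2$ Percolation Models,'' \textit{Journal of Statistical Physics} 139, 941--959.

\bibitem{NS} Newman, C. M. and L. S. Schulman (1986), ``One Dimensional $1/|j-i|^s$ Percolation Models: The Existence of a Transition for $s\leq2$,'' \textit{Communications in Mathematical Physics} 104, 547--571.

\bibitem{Y} Young, H. P. (1993), ``The Evolution of Conventions,'' \textit{Econometrica} 61, 57--84.

\end{thebibliography}

\end{document}
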